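\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\hyp}{\mathrm{HYP}}
\newcommand{\ock}{\omega_1^{\mathrm{CK}}}
\newcommand{\drt}{\mathsf{DRT}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\atr}{\mathsf{ATR}_0}
\newcommand{\sdc}{\Sigma^1_1\text{-}\mathsf{DC}_0}
\newcommand{\cdpb}{\mathsf{CD}\text{-}\mathsf{PB}}
\newcommand{\cdm}{\mathsf{CD}\text{-}\mathsf{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
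\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{A hyperarithmetic analysis of the Dual Ramsey theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Dual Ramsey theorem of Carlson and Simpson says that a finite Borel coloring of the partitions of $\Nb$ into $k$ blocks is constant on the coarsenings of some infinite partition. The problem of its axiomatic strength goes back to the 1980s. We prove that, unlike Ramsey's theorem, it becomes strictly stronger each time the exponent increases: for every $k\geq 2$, some $\omega$-model of $\sdc$ satisfies the theorem for $k$ blocks but not for $k+1$ blocks. We also prove that the theorem, even for all exponents at once, does not imply the Baire property for Borel sets, on which its best known upper bound rests. Both separations come from a greedy construction of variable words.
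\end{abstract}

\maketitle

\section{Introduction}

We identify a partition of $\Nb$ into $k\leq\omega$ non-empty blocks with the surjection $X:\Nb\to k$ which numbers the blocks in the order of their least elements, and we write $(\Nb)^k$ for the set of these surjections. The coarsenings of $X\in(\Nb)^\omega$ with $k$ blocks form the set $(X)^k=\{a\circ X : a\in(\Nb)^k\}$.

\begin{statement}[Dual Ramsey theorem]
For finite $k,\ell\geq 2$, $\drt^k_\ell$ asserts: ``Whenever $(\Nb)^k$ is covered by $\ell$ Borel sets, one of them contains $(X)^k$ for some $X\in(\Nb)^\omega$.'' We write $\drt^k$ for $\forall\ell\,\drt^k_\ell$.
\end{statement}

The theorem is due to Carlson and Simpson~\cite{CS}. It has a combinatorial part, which concerns open colorings and is a statement about variable words, and a descriptive part, which reduces Borel colorings to open ones. The combinatorial part is by now well understood. Our subject is the full theorem. To state it in second-order arithmetic, we use the following notion of Astor, Dzhafarov, Montalb\'an, Solomon and Westrick~\cite{ADMSW}.

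\begin{definition}[Borel code]
A \emph{Borel code} on $k^\omega$ is a well-founded tree $T\subseteq\Nb^{<\omega}$ whose leaves are labeled by clopen subsets of $k^\omega$ and whose other nodes are labeled by $\cup$ or $\cap$. An \emph{evaluation map} for $Y\in k^\omega$ is a function $f:T\to 2$ which takes the value $1$ at a leaf exactly when $Y$ belongs to its label, and which at a $\cup$-node (resp.\ a $\cap$-node) takes the maximum (resp.\ the minimum) of its values at the immediate successors. We write $Y\in|T|$ if some evaluation map for $Y$ has value $1$ at the root. The code is \emph{completely determined} if every $Y$ has an evaluation map.
\end{definition}

The Borel sets in $\drt^k_\ell$ are given by completely determined codes. Our results are unchanged if one only requires that each $Y\in(\Nb)^k$ belong to one of the coded sets.

\subsection{Reverse mathematics}
Reverse mathematics compares theorems by the implications between them that are provable in a weak system, $\rca$; see Simpson~\cite{Simpson}. We shall meet $\aca$, which provides Turing jumps, $\aca^+$, which provides $\omega$-jumps, the system $\sdc$ of $\Sigma^1_1$ dependent choice, and the system $\atr$ of arithmetic transfinite recursion. An \emph{$\omega$-model} is a model whose integers are standard, and is identified with its collection of sets. For Ramsey's theorem the exponent soon ceases to matter, since each fixed exponent $k\geq 3$ gives a statement equivalent to $\aca$.

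Carlson and Simpson~\cite{CS} asked for the strength of their theorem, and the problem was taken up in~\cite{Simpson85,FS,Montalban}. On the combinatorial side, Liu, Monin and Patey~\cite{LMP} proved the Ordered Variable Word theorem for two letters in $\aca$. Angl\`es d'Auriac, Liu, Mignoty and Patey~\cite{ALMP} extended this to all finite alphabets and obtained the Dual Ramsey theorem for open colorings in $\aca^+$. This analysis has since been refined in~\cite{LP,LHP,Patey}.

On the Borel side, Dzhafarov, Flood, Solomon and Westrick~\cite{DFSW} showed that colorings given with Baire approximations are no harder than open ones. Hence every $\drt^k_\ell$ follows from $\aca^+ +\cdpb$, where $\cdpb$ says that completely determined Borel sets have the Baire property. The principle $\cdpb$ is strictly weaker than $\atr$, and each of its $\omega$-models contains a $\Delta^1_1$-generic~\cite{ADMSW}. Likewise, each $\omega$-model of its analogue $\cdm$ for measurability contains a $\Delta^1_1$-random~\cite{Westrick}. From below, Towsner, Weisshaar and Westrick~\cite{TWW} proved that the Dual Ramsey theorem fails in the $\omega$-model of hyperarithmetic sets.

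These results leave open whether the statements $\drt^k$ for $k\geq 3$ have one and the same strength, and whether the upper bound reverses. We answer both questions negatively.

\begin{theorem}\label{thm:strict}
For every $k\geq 2$, there is an $\omega$-model of $\sdc+\drt^k$ in which $\drt^{k+1}_2$ fails. Consequently $\drt^2,\drt^3,\drt^4,\dots$ is a strictly increasing hierarchy, over $\rca$ and even over $\sdc$.
\end{theorem}

\begin{theorem}\label{thm:nopb}
There is an $\omega$-model of $\sdc+\forall k\,\drt^k$ with no $\Delta^1_1$-generic and no $\Delta^1_1$-random. Consequently $\forall k\,\drt^k$ implies neither $\cdpb$ nor $\cdm$.
\end{theorem}

The proof of Lemma~\ref{lem:greedy} resembles the greedy construction of~\cite[Section~3]{LMP}. There, a word is lengthened as long as some extension achieves one of finitely many goals, and a search which fails gives information about every later extension. Finitely many positions then account for all extensions, and iterating produces a finitely branching tree computable from the jump. In~\cite{LMP}, and in its descendant Theorem~\ref{thm:open} below, the purpose is to find solutions. In Lemma~\ref{lem:greedy} we run a similar construction against a Turing functional instead of a coloring, in order to exclude solutions. The branching of the resulting tree is at most the size of the alphabet, which tells the exponents apart. The tree costs a single jump, which lets us control where it appears in the hyperarithmetic hierarchy.

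Several ideas are borrowed. Forcing with hyperarithmetic perfect sets is due to Gandy and Sacks~\cite{GS}. Covering new reals by trees of bounded branching is the localization property of Newelski and Ros{\l}anowski~\cite{NR,Roslanowski}, of which Lemma~\ref{lem:greedy} is an effective form. The reduction to open colorings follows the pattern of Pr\"omel and Voigt~\cite{PV} and of~\cite{DFSW}. Ill-founded codes which a model takes to be completely determined come from~\cite{ADMSW,TWW}.

\subsection{Organization of the paper}
Section~\ref{sect:models} associates an $\omega$-model to each computable sequence of alphabets. Section~\ref{sect:positive} shows that this model satisfies $\drt^k$ when the alphabet of size $k$ occurs infinitely often. Section~\ref{sect:negative} contains the greedy construction, a computable instance of $\drt^{k+1}_2$ with no solution in the model for the constant sequence $k$, and the proofs of the two theorems.

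\subsection{Notation}
We write $[S]$ for the set of infinite paths through a tree $S$, and call $S$ \emph{$k$-branching} if each node has at most $k$ immediate successors. Concatenation is denoted by juxtaposition. The class $\hyp(Z)$ consists of the sets and functions hyperarithmetic in $Z$, and $\Ocal$ is Kleene's set of notations. A \emph{functional computable from $B$} is a partial map $Z\mapsto\Gamma^{Z\oplus B}\in\Nb^\omega$, where $\Gamma$ is a Turing functional. It is \emph{hyperarithmetic} if $B$ is. We use the following classical facts (see~\cite{Sacks} and~\cite[Chapter~VIII]{Simpson}).

\begin{enumerate}
\item[(F1)] If $\theta$ is $\Pi^1_1$, then so is $(\exists g\in\hyp(Z))\,\theta(Z,g)$.
\item[(F2)] Let $\mathcal{C}$ and $Q$ be $\Pi^1_1(E)$. Suppose that for each $A\in\mathcal{C}\cap\hyp(E)$ there is some $A^*\in\mathcal{C}\cap\hyp(E)$ with $Q(A,A^*)$. Then each $A_0\in\mathcal{C}\cap\hyp(E)$ starts a sequence $(A_s)_{s\in\Nb}\in\hyp(E)$ of members of $\mathcal{C}$ with $Q(A_s,A_{s+1})$ for all $s$. This is Kreisel's selection theorem applied to hyperarithmetic indices. In particular $\hyp(E)$ satisfies $\sdc$. It also satisfies $\aca^+$.
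\item[(F3)] If a $\Delta^1_1$ subset of the Cantor space is non-meager, then there are a non-empty basic open set $O$ and a hyperarithmetic sequence of dense open subsets of $O$ whose intersection it contains.
\item[(F4)] The ordinals denoted by a $\Sigma^1_1$ subset of $\Ocal$ are bounded below $\ock$. If $\omega_1^Z=\ock$, then every function in $\hyp(Z)$ is the value at $Z$ of a total $\Delta^1_1$ map.
\end{enumerate}

\section{A family of models built from variable words}\label{sect:models}

Throughout this section, $k_0,k_1,\dots$ is a computable sequence of integers $\geq 2$. We force with variable words in which each variable occurs exactly once, so that a single symbol $\star$ can stand for all of them. These are the conditions of Silver forcing.

\begin{definition}
A \emph{word of width $n\geq 1$} is a tuple $p=(w_0,\dots,w_{n-1})$, where each \emph{column} $w_j\in(k_j\cup\{\star\})^\omega$ contains infinitely many stars. A position $(j,t)$ is \emph{free} in $p$ if $w_j(t)=\star$. We let $[w_j]\subseteq k_j^\omega$ be the set of sequences obtained by replacing the stars, independently, by letters, and we put $[p]=\prod_{j<n}[w_j]$. For words of the same width, $q\leq p$ means $[q]\subseteq[p]$. If $q$ fills only finitely many free positions of $p$, it is a \emph{finite extension} of $p$.
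\end{definition}

A \emph{valuation} $u$ of a finite set $F$ of free positions assigns to each $(j,t)\in F$ a letter below $k_j$. We write $p^u$ for the word obtained by filling $F$ according to $u$. For $Z\in[p]$, we write $Z^u$ for the result of overwriting $Z$ by $u$ on $F$.

\begin{definition}
A \emph{fusion} below a word $p$ of width $n$ is a sequence $p=p_0\geq p_1\geq\cdots$ together with finite sets $\emptyset=F_0\subseteq F_1\subseteq\cdots$, such that the positions in $F_s$ are free in $p_{s+1}$, and $F_{s+1}$ is obtained by adding to $F_s$ the first position of column $s\bmod n$ which is free in $p_{s+1}$ and not in $F_s$.
\end{definition}

The \emph{limit} of the fusion is the word $q$ with $[q]=\bigcap_s[p_s]$. Its free positions are those of $\bigcup_sF_s$, infinitely many in each column, and it is computable from the fusion.

We often obtain $p_{s+1}$ by \emph{treating the valuations} of $F_s$, which means the following. Start with $r=p_s$. For each valuation $u$ in turn, choose a word $r_u\leq r^u$, and let the new $r$ be $r_u$ with the positions of $F_s$ made free again. The last $r$ is $p_{s+1}$. It satisfies $p_{s+1}^u\leq r_u$ for every $u$.

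Let $\Pb_n$ be the set of hyperarithmetic words of width $n$.

\begin{lemma}\label{lem:borel}
If $p\in\Pb_n$ and $[p]$ is covered by countably many $\Delta^1_1$ sets, then one of them contains $[q]$ for some $q\leq p$ in $\Pb_n$.
\end{lemma}
\begin{proof}
The space $[p]$ is $p$-computably homeomorphic to the Cantor space, and one of the sets is non-meager in it. By (F3), this set contains $\bigcap_sU_s$, where $(U_s)$ is a hyperarithmetic sequence of dense open subsets of $[p']$ for some finite extension $p'$ of $p$. Build a fusion below $p'$ by treating the valuations, choosing at stage $s$ a finite extension $r_u$ of $r^u$ with $[r_u]\subseteq U_s$. This is possible because $[r^u]$ is a non-empty open subset of $[p']$. The fusion is computable from $p'$ and $(U_s)$, and its limit is as required.
\end{proof}

\begin{lemma}\label{lem:fusion}
Let $p\in\Pb_n$ and let $R(m,v,Z)$ be $\Pi^1_1$. Suppose that for every $m$ and every $q\leq p$ in $\Pb_n$, there are $r\leq q$ in $\Pb_n$ and $v\in\Nb$ such that $R(m,v,Z)$ holds for all $Z\in[r]$. Then there are $q\leq p$ in $\Pb_n$ and a hyperarithmetic functional $\Phi$, total on $[q]$, such that $R(m,\Phi(Z)(m),Z)$ holds for all $m$ and all $Z\in[q]$.
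\end{lemma}
\begin{proof}
Given a hyperarithmetic $p_s\leq p$ and $F_s$, treating the valuations yields a hyperarithmetic $p_{s+1}$ and integers $v_{s,u}$ such that $R(s,v_{s,u},Z)$ holds for every valuation $u$ of $F_s$ and every $Z\in[p_{s+1}^u]$. This requirement is $\Pi^1_1$. By (F2), the whole fusion and the family $(v_{s,u})$ can be taken hyperarithmetic. Let $q$ be the limit and put $\Phi(Z)(s)=v_{s,u}$, where $u$ is the restriction of $Z$ to $F_s$.
\end{proof}

Order $\Pb=\bigcup_n\Pb_n$ by letting $q$ extend $p\in\Pb_n$ if $q$ has width at least $n$ and its first $n$ columns form a word $\leq p$. Fix a filter $\Gcal$ meeting each of the countably many dense subsets of $\Pb$ that are definable in second-order arithmetic from hyperarithmetic parameters, and put $\Gcal_n=\Gcal\cap\Pb_n$. The first $n$ columns of a word can be extended without touching the others, so $\Gcal_n$ is a filter meeting every such definable subset of $\Pb_n$ which is dense below a member of $\Gcal_n$.

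The filter determines a sequence $G=(G_0,G_1,\dots)$ with $G_j\in k_j^\omega$, such that $G\uh n=(G_0,\dots,G_{n-1})$ lies in $[p]$ for all $p\in\Gcal_n$. Our model is
\[
\Mcal=\bigcup_{n}\hyp(G\uh n).
\]
It is closed under joins and hyperarithmetic reducibility. Applying Lemma~\ref{lem:borel} to a set and its complement, we obtain:
\begin{equation}\label{eq:truth}
\text{if $\mathcal{B}$ is $\Delta^1_1$ and $G\uh n\in\mathcal{B}$, then $[p]\subseteq\mathcal{B}$ for some $p\in\Gcal_n$.}
\end{equation}

\begin{lemma}\label{lem:reading}
Let $n\geq1$ and $f\in\hyp(G\uh n)$. Suppose that $\theta(G\uh n,f)$ holds, where $\theta$ is arithmetic with hyperarithmetic parameters. Then there are $p\in\Gcal_n$ and a hyperarithmetic functional $\Phi$, total on $[p]$, such that $\Phi(G\uh n)=f$ and $\theta(Z,\Phi(Z))$ holds for all $Z\in[p]$.
\end{lemma}
\begin{proof}
We first show that $\omega_1^{G\uh n}=\ock$. Otherwise, some index $e$ computes from $G\uh n$ a well-ordering of $\Nb$ of type $\ock$. Let $R(m,v,Z)$ say that $v\in\Ocal$, that $e$ computes from $Z$ a linear ordering of $\Nb$, and that the predecessors of $m$ in it have the order type denoted by $v$. This predicate is $\Pi^1_1$, and it is $\Delta^1_1$ in the variable $Z$ for fixed $m$ and $v\in\Ocal$. By Lemma~\ref{lem:fusion}, the words $q\in\Pb_n$ with one of the following properties are dense:
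\begin{enumerate}
\item for some $m$, there are no $r\leq q$ in $\Pb_n$ and $v$ such that $R(m,v,Z)$ holds on $[r]$;
\item some hyperarithmetic functional $\Phi$ satisfies $R(m,\Phi(Z)(m),Z)$ for all $m$ and $Z\in[q]$.
\end{enumerate}
Take such a $q$ in $\Gcal_n$. For each $m$ there is a $v$ with $R(m,v,G\uh n)$, so \eqref{eq:truth} rules out (1). Under (2), the values $\Phi(Z)(m)$ form a $\Sigma^1_1$ subset of $\Ocal$ with notations for all computable ordinals, contrary to (F4).

By (F4) again, $f=\Lambda(G\uh n)$ for a total $\Delta^1_1$ map $\Lambda$. By Lemma~\ref{lem:borel}, the predicate $\Lambda(Z)(m)=v$ satisfies the hypothesis of Lemma~\ref{lem:fusion} below every word. Hence $\Lambda$ agrees with a hyperarithmetic functional $\Phi$ on $[p]$, for some $p\in\Gcal_n$. Finally, extend $p$ within $\Gcal_n$ by applying \eqref{eq:truth} to $\{Z:\theta(Z,\Lambda(Z))\}$.
\end{proof}

\begin{lemma}\label{lem:reflection}
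Let $0\leq n<m$, $A\in\hyp(G\uh n)$ and $f\in\hyp(G\uh m)$. Suppose that $\theta(A,G\uh m,f)$ holds, where $\theta$ is arithmetic. Then there is some $p\in\Gcal_m$ such that every $Z\in[p]$ with $Z\uh n=G\uh n$ satisfies $(\exists g\in\hyp(Z))\,\theta(A,Z,g)$.
\end{lemma}
\begin{proof}
We have $A=\Psi(G\uh n)$ for a hyperarithmetic functional $\Psi$, trivially if $n=0$ and by Lemma~\ref{lem:reading} otherwise. Apply Lemma~\ref{lem:reading} to $f$ and the formula ``$\Psi(Z\uh n)$ is total and $\theta(\Psi(Z\uh n),Z,g)$''.
\end{proof}

\begin{corollary}\label{cor:dc}
If an arithmetic formula with parameters in $\hyp(G\uh n)$, $n\geq0$, has a witness in $\Mcal$, then it has one in $\hyp(G\uh n)$. Moreover, $\Mcal$ satisfies $\sdc$.
\end{corollary}
\begin{proof}
In Lemma~\ref{lem:reflection}, let $Z$ consist of $G\uh n$ followed by the remaining columns of $p$ with their stars replaced by $0$. Then $\hyp(Z)=\hyp(G\uh n)$, which gives the first assertion.

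Now take an instance of $\Sigma^1_1$ dependent choice whose hypothesis holds in $\Mcal$, and an $n$ such that its parameters and starting point lie in $\hyp(G\uh n)$. By the first assertion, the hypothesis holds in $\hyp(G\uh n)$. So the conclusion holds there by (F2), and it remains true in $\Mcal$.
\end{proof}

\section{A proof of the Dual Ramsey theorem in the models}\label{sect:positive}

A tree which is well-founded in $\Mcal$ need not be well-founded, so a Borel code of $\Mcal$ need not describe a Borel set. We show that such codes can nevertheless be evaluated on all the coarsenings of a suitable partition.

\begin{theorem}\label{thm:positive}
If $k_j=k$ for infinitely many $j$, then $\Mcal$ satisfies $\drt^k$.
\end{theorem}

The \emph{stem} of $a\in(\Nb)^k$ is its initial segment ending with the first occurrence of $k-1$. The combinatorial input is the following theorem.

\begin{theorem}[Angl\`es d'Auriac, Liu, Mignoty and Patey~\cite{ALMP}]\label{thm:open}
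For all $k,\ell\geq2$, $\aca^+$ proves that whenever $(\Nb)^k$ is covered by $\ell$ open sets, one of them contains $(V)^k$ for some $V\in(\Nb)^\omega$.
\end{theorem}

In particular, for every finite coloring $c$ of the stems there is some $V\in(\Nb)^\omega\cap\hyp(c)$ such that the stems of all members of $(V)^k$ have the same color. Indeed, the theorem holds in $\hyp(c)$, and each of these stems is the stem of a $V$-computable member of $(V)^k$.

For the rest of the section, assume that $k_j=k$ for infinitely many $j$. Fix codes $T_0,\dots,T_{\ell-1}\in\Mcal$ such that, in $\Mcal$, every $Y\in(\Nb)^k$ belongs to some $|T_i|$. Choose $n$ so that the codes lie in $\hyp(E)$, where $E=G\uh n$. For an arbitrary $Y\in(\Nb)^k$, in $\Mcal$ or not, say that $Y$ is \emph{$i$-good} if $\hyp(E\oplus Y)$ contains an evaluation map for $Y$ in $T_i$ with value $1$ at the root. By (F1) this is a $\Pi^1_1(E)$ property. If $Y\in\Mcal$ is $i$-good, then $Y\in|T_i|$ holds in $\Mcal$.

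\begin{lemma}\label{lem:local}
Let $X\in(\Nb)^\omega\cap\hyp(E)$ and let $\sigma$ be a stem. There are $i<\ell$ and a hyperarithmetic $V\in(\Nb)^\omega$, equal to the identity below $|\sigma|$, such that $a\circ V\circ X$ is $i$-good for every $a\in(\Nb)^k$ with stem $\sigma$.
\end{lemma}
\begin{proof}
Pick $j\geq n$ with $k_j=k$. The partition $(\sigma G_j)\circ X$ belongs to $\Mcal$. So for some $i<\ell$ and $m>j$, it has an evaluation map in $T_i$ which lies in $\hyp(G\uh m)$ and has value $1$ at the root. Apply Lemma~\ref{lem:reflection} to this arithmetic fact, with parameters $T_i$ and $X$, to get $p\in\Gcal_m$. Let $w$ be column $j$ of $p$.

We claim that $Y=(\sigma b)\circ X$ is $i$-good for every $b\in[w]$. Let $Z\in[p]$ have $E$ in its first $n$ columns, $b$ in column $j$, and $0$ at all other free positions of $p$. Then $Y$ has an evaluation map in $T_i$ with value $1$ at the root which lies in $\hyp(Z)=\hyp(E\oplus b)$. Since $b\leq_TY\oplus X$, this map lies in $\hyp(E\oplus Y)$, as claimed.

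Put $V(x)=x$ for $x<|\sigma|$, and
\[
V(|\sigma|+t)=\begin{cases}
\min\sigma^{-1}(w(t)) & \text{if } w(t)\neq\star,\\
|\sigma|+|\{t'<t : w(t')=\star\}| & \text{if } w(t)=\star.
\end{cases}
\]
Every letter occurs in $\sigma$, so $V$ is well defined, and $V\in(\Nb)^\omega$. If $a$ has stem $\sigma$, then $a\circ V=\sigma b$ for some $b\in[w]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
List the stems as $\sigma_0,\sigma_1,\dots$ by non-decreasing length, so that $|\sigma_s|\to\infty$. Let $X_0$ be the identity. Given $X_s$, let $i_s$ and $V_s$ be given by Lemma~\ref{lem:local} for $X_s$ and $\sigma_s$, and put $X_{s+1}=V_s\circ X_s$. The conclusion of the lemma is $\Pi^1_1(E)$, so by (F2) we may assume that $(X_s,V_s,i_s)_{s\in\Nb}\in\hyp(E)$.

For each $s$, let $U_s$ be the pointwise limit of $V_t\circ\dots\circ V_s$ as $t\to\infty$. The limit exists because the value at $x$ never exceeds $x$, hence no longer changes once $|\sigma_t|>x$. Each $y$ is a value of $U_s$, since it is a value of every $V_t\circ\dots\circ V_s$ and is fixed by $V_t$ for all large $t$. Thus $U_s\in(\Nb)^\omega$, and $U_s$ is the identity below $|\sigma_s|$.

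Put $X=U_0$. Then $X\in\hyp(E)$, and $X=U_{s+1}\circ V_s\circ X_s$ for every $s$. If $a\in(\Nb)^k$ has stem $\sigma_s$, then so does $a\circ U_{s+1}$, and therefore $a\circ X$ is $i_s$-good.

Apply Theorem~\ref{thm:open} to the coloring $\sigma_s\mapsto i_s$. We get $V\in(\Nb)^\omega\cap\hyp(E)$ and $i<\ell$ such that $a\circ X$ is $i$-good for all $a\in(V)^k$. So $V\circ X\in\Mcal$, and $(V\circ X)^k\subseteq|T_i|$ holds in $\Mcal$.
\end{proof}

\section{A difficult instance of the Dual Ramsey theorem}\label{sect:negative}

We come to the greedy construction. It shows that a sequence computed from variable words over $k$ letters can be made to have at most $k$ possible continuations at each step, whatever its own alphabet.

\begin{lemma}\label{lem:greedy}
Let $p$ be a word of width $n$, let $k\geq k_0,\dots,k_{n-1}$, and let $\Phi$ be a functional total on $[p]$. If $p$ and $\Phi$ are computable from $B$, then $B'$ computes a word $q\leq p$ and a $k$-branching tree $S$ such that $\Phi(Z)\in[S]$ for all $Z\in[q]$.
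\end{lemma}
\begin{proof}
We build a fusion of finite extensions of $p$, integers $N_0<N_1<\cdots$, and a string $\tau_u$ of length $N_s$ for each valuation $u$ of $F_s$. They will satisfy, for all valuations $u,v$ of $F_s$ and all $Z\in[p_{s+1}]$:
\begin{enumerate}
\item $\tau_u$ is an initial segment of $\Phi(Z^u)$;
\item if $\tau_u=\tau_v$, then $\Phi(Z^u)=\Phi(Z^v)$.
\end{enumerate}

At stage $s$, start with $r=p_s$ and go through the pairs $u,v$ of valuations of $F_s$. Ask whether $\Phi(Z^u)(x)\neq\Phi(Z^v)(x)$ for some $x$ and some $Z\in[r]$. This question is $\Sigma^0_1(B)$. If the answer is yes, fill according to $Z$ the finitely many free positions outside $F_s$ used by the two computations. The disagreement at $x$ then holds for every member of the new $[r]$. If the answer is no, leave $r$ unchanged. In this case $\Phi(Z^u)=\Phi(Z^v)$ on $[r]$, and hence on all later words.

When all pairs have been considered, choose $N_s$ larger than the previous lengths and than all the places $x$ just found. Take any $Z\in[r]$, say with $0$ at the free positions, and let $\tau_u=\Phi(Z^u)\uh N_s$. Fill according to $Z$ the free positions outside $F_s$ used in computing these strings, and call the result $p_{s+1}$. Then (1) and (2) hold.

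Let $q$ be the limit, and let $S$ be the set of initial segments of all the $\tau_u$. Both are computable from $B'$, and (1) gives $\Phi(Z)\in[S]$ for $Z\in[q]$.

A valuation of $F_{s+1}$ has the form $ub$, where $u$ is a valuation of $F_s$ and $b<k$ is the letter at the new position. By (1), $\tau_{ub}$ extends $\tau_u$. By (2), $\tau_u=\tau_v$ implies $\tau_{ub}=\tau_{vb}$. So $S$ has a single node of length $N_0$, and each node of length $N_s$ has at most $k$ extensions of length $N_{s+1}$. As $S$ has no leaves, it is $k$-branching.
\end{proof}

\begin{corollary}\label{cor:localization}
If $n\geq1$ and $k\geq k_0,\dots,k_{n-1}$, then every function in $\hyp(G\uh n)$ is a path through a hyperarithmetic $k$-branching tree.
\end{corollary}
\begin{proof}
Take $p$ and $\Phi$ as in Lemma~\ref{lem:reading}. By Lemma~\ref{lem:greedy}, the words $q\in\Pb_n$ such that $\Phi$ maps $[q]$ into the paths of such a tree are dense below $p$.
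\end{proof}

This is already enough for our second theorem.

\begin{proof}[Proof of Theorem~\ref{thm:nopb}]
Let every $k\geq2$ occur infinitely often among the $k_j$. By Corollary~\ref{cor:dc} and Theorem~\ref{thm:positive}, $\Mcal$ satisfies $\sdc+\forall k\,\drt^k$.

Let $R\in2^\omega\cap\hyp(G\uh n)$ with $n\geq 1$. Put $k=\max_{j<n}k_j$ and choose $d$ with $2^d>k$. Reading $R$ in blocks of $d$ bits turns it into a sequence over $2^d$ letters, which lies on a hyperarithmetic $k$-branching tree by Corollary~\ref{cor:localization}. Thus $R$ belongs to a hyperarithmetically coded closed set which is nowhere dense and null, so $R$ is neither $\Delta^1_1$-generic nor $\Delta^1_1$-random. By the results of~\cite{ADMSW,Westrick} quoted in the introduction, $\cdpb$ and $\cdm$ fail in $\Mcal$.
\end{proof}

From now on, fix $k\geq2$ and let $k_j=k$ for every $j$.

\begin{definition}
A set $B$ \emph{captures} $Y\in(k+1)^\omega$ if $Y$ is a path through a $B$-computable $k$-branching subtree of $(k+1)^{<\omega}$.
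\end{definition}

This is an arithmetic relation between $B$ and $Y$. By Corollary~\ref{cor:localization}, every $Y\in(k+1)^\omega\cap\Mcal$ is captured by a hyperarithmetic set. We shall color $Y$ according to the level of the hyperarithmetic hierarchy at which this first happens. The next lemma lets us choose that level, up to three jumps, for a coarsening of a given partition.

\begin{lemma}\label{lem:evade}
Let $p$ be a word and let $\Phi$ be a functional mapping $[p]$ into $(\Nb)^\omega$, both computable from $B$. Then $B'''$ computes a word $q\leq p$ and some $a\in(\Nb)^{k+1}$ such that, for every $Z\in[q]$, the partition $a\circ\Phi(Z)$ is captured by $B'''$ but not by $B$.
\end{lemma}
\begin{proof}
Using $B''$, list the $B$-computable $k$-branching subtrees of $(k+1)^{<\omega}$ as $S_0,S_1,\dots$. We build a fusion of finite extensions of $p$ by treating the valuations. Along the way we extend an initial segment $\alpha$ of $a$, beginning with $\alpha=01\cdots k$.

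Suppose that we are treating the valuation $u$ at stage $s$, with current word $r$. Let $Z\in[r^u]$ have $0$ at the free positions, and let $t$ be least such that $\Phi(Z)(t)=|\alpha|$. Choose a finite extension $r_u$ of $r^u$ such that $\Phi$ has the initial segment $\Phi(Z)\uh(t+1)$ throughout $[r_u]$. The values of $\Phi(Z)\uh t$ are smaller than $|\alpha|$, so the string $\rho=\alpha\circ(\Phi(Z)\uh t)$ is defined. Since $S_s$ is $k$-branching, there is some $b\leq k$ with $\rho b\notin S_s$. Append $b$ to $\alpha$. However $a$ continues, $a\circ\Phi(Z^*)$ extends $\rho b$ for all $Z^*\in[r_u]$, and so lies outside $[S_s]$.

This yields $a\in(\Nb)^{k+1}$ and a limit $q_0$, both computable from $B''$, such that $B$ captures no $a\circ\Phi(Z)$ with $Z\in[q_0]$. To obtain $q$, apply Lemma~\ref{lem:greedy} to $q_0$ and the functional $Z\mapsto a\circ\Phi(Z)$, with $B''$ in place of $B$.
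\end{proof}

By Harrison~\cite{Harrison}, there is a computable linear ordering $H$ with no hyperarithmetic descending sequence whose well-founded part has type $\ock$. Order $L=H\times2\times\omega$ lexicographically. A descending sequence in $L$ computes one in $H$, so by Corollary~\ref{cor:dc} with $n=0$, the ordering $L$ has no descending sequence in $\Mcal$.

For $K\subseteq L\times\Nb$ and $c\in L$, write $K_c=\{x:(c,x)\in K\}$ and $K_{<c}=\{(b,x)\in K:b<c\}$. Let $J$ be the jump hierarchy along the well-founded part of $L$, defined by $J_c=(J_{<c})'$. For $c$ in that part, the sets $J_{<c}$ are hyperarithmetic, and every hyperarithmetic set is computable from one of them.

\begin{definition}
Let $Y\in(k+1)^\omega$ be captured by a hyperarithmetic set. The \emph{rank} of $Y$ is the least $c=(h,i,m)$ in the well-founded part of $L$ such that $J_{<c}$ captures $Y$. The \emph{color} of $Y$ is the middle coordinate $i<2$ of its rank.
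\end{definition}

\begin{lemma}\label{lem:code}
There are computable labeled trees $T_0,T_1$ which are completely determined Borel codes in $\Mcal$, and such that for each $Y\in(k+1)^\omega\cap\Mcal$, the relation $Y\in|T_i|$ holds in $\Mcal$ if and only if $Y$ has color $i$.
\end{lemma}
\begin{proof}
We iterate the jump along $L$ and stop as soon as $Y$ is captured. Formally, consider the following condition on $K\subseteq L\times\Nb$: for all $c\in L$ and $x\in\Nb$,
\begin{equation}\label{eq:rec}
x\in K_c\iff x\in(K_{<c})'\ \wedge\ (\forall b\leq c)\,[K_{<b}\text{ does not capture }Y].
\end{equation}
Write the right-hand side as an arithmetic formula $\theta(c,x,Y,K_{<c})$. Let $\psi_i(Y,K)$ be the arithmetic formula saying that, for some $c$ with middle coordinate $i$, $K_{<c}$ captures $Y$ and no $K_{<b}$ with $b<c$ does.

\begin{claim}\label{claim:stop}
If $Y$ has rank $c_0$, then $K=J_{<c_0}$ satisfies \eqref{eq:rec} on all of $L$, and $\psi_i(Y,K)$ holds if and only if $Y$ has color $i$.
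\end{claim}
\begin{proof}
For $c<c_0$, the second conjunct of \eqref{eq:rec} is true and $K_c=J_c=(K_{<c})'$. For $c\geq c_0$, the second conjunct fails at $b=c_0$, and $K_c=\emptyset$. Lastly, $c_0$ is the least $c$ such that $K_{<c}$ captures $Y$.
\end{proof}

We now unfold the recursion into a tree. In $\psi_i$, and in $\theta(c,x,Y,K_{<c})$ and its negation for each $c$ and $x$, push negations to the atoms and replace number quantifiers by countable disjunctions and conjunctions. Replace an atom $(b,y)\in K_{<c}$ by $y\in K_b$ if $b<c$, and by ``false'' otherwise. Each of these formulas becomes, uniformly, a computable labeled tree of finite height. Every leaf is either a clopen condition on $Y$ or a \emph{call}, that is, a statement $y\in K_b$ or $y\notin K_b$.

To form $T_i$, start with the tree of $\psi_i$. Turn each call $y\in K_b$ (resp.\ $y\notin K_b$) into a $\cup$-node whose only successor is the root of a copy of the tree of $\theta(b,y,Y,K_{<b})$ (resp.\ of its negation). Repeat this with the new calls, $\omega$ times. The resulting labeled tree is computable.

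An infinite path through $T_i$ passes through infinitely many calls, and their subscripts form a descending sequence in $L$ computable from the path. So $T_i$ is well-founded in $\Mcal$.

Given $Y\in(k+1)^\omega\cap\Mcal$, take $K$ as in Claim~\ref{claim:stop}, and assign to each node the truth value of the corresponding formula for $Y$ and $K$. These formulas are numerical instances of finitely many arithmetic formulas, so the assignment is arithmetic in $Y\oplus K$ and belongs to $\Mcal$. It is an evaluation map, the rule at the calls being \eqref{eq:rec}. Its value at the root is $1$ exactly when $Y$ has color $i$. There is no other evaluation map for $Y$ in $\Mcal$, since by following the disagreements between two of them one would compute a path through $T_i$.
\end{proof}

\begin{theorem}\label{thm:negative}
Every $X\in(\Nb)^\omega\cap\Mcal$ has coarsenings of both colors in $(X)^{k+1}\cap\Mcal$. Hence $T_0,T_1$ is a computable instance of $\drt^{k+1}_2$ in $\Mcal$ which has no solution in $\Mcal$.
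\end{theorem}
\begin{proof}
By Lemma~\ref{lem:reading}, there are $n$, $p\in\Gcal_n$ and a hyperarithmetic functional $\Phi$ mapping $[p]$ into $(\Nb)^\omega$, with $\Phi(G\uh n)=X$. Fix $i<2$. Let $D$ be the set of all $q\leq p$ in $\Pb_n$ for which there is a hyperarithmetic $a\in(\Nb)^{k+1}$ such that $a\circ\Phi(Z)$ has color $i$ for every $Z\in[q]$.

We check that $D$ is dense below $p$. Given $r\leq p$ in $\Pb_n$, choose $h$ in the well-founded part of $H$ so large that $B=J_{<(h,i,0)}$ computes $r$ and $\Phi$. Apply Lemma~\ref{lem:evade} to get hyperarithmetic $q\leq r$ and $a$, and let $Y=a\circ\Phi(Z)$ with $Z\in[q]$. For $c\leq(h,i,0)$ we have $J_{<c}\leq_TB$, so $J_{<c}$ does not capture $Y$. But $J_{<(h,i,3)}\equiv_TB'''$ does. So the rank of $Y$ is $(h,i,m)$ for some $m\leq3$, and $q\in D$.

Take $q\in D\cap\Gcal_n$, with its witness $a$. Then $a\circ X=a\circ\Phi(G\uh n)$ belongs to $\Mcal$ and has color $i$. The second assertion follows from Lemma~\ref{lem:code}.
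\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
The model $\Mcal$ for the constant sequence $k$ satisfies $\sdc$ by Corollary~\ref{cor:dc} and $\drt^k$ by Theorem~\ref{thm:positive}. It does not satisfy $\drt^{k+1}_2$, by Theorem~\ref{thm:negative}.

For completeness, we recall why $\drt^{k+1}_\ell$ implies $\drt^k_\ell$ over $\rca$. Let $\pi:k+1\to k$ send $k$ to $0$ and fix the other letters. Pull back an instance of $\drt^k_\ell$ along the map $Y\mapsto\pi\circ Y$, by changing the labels of the leaves, and let $X$ solve the new instance. Define $V\in(\Nb)^\omega$ by $V(2t)=t$ and $V(2t+1)=0$. Given $a\in(\Nb)^k$, changing $a\circ V$ to $k$ at one sufficiently large odd place gives some $b\in(\Nb)^{k+1}$ with $\pi\circ b\circ X=a\circ V\circ X$. So $V\circ X$ solves the original instance.
\end{proof}

Theorem~\ref{thm:strict} shows that no single system captures the Dual Ramsey theorem for two different exponents. It does not describe all the $\omega$-models for a given exponent, since the proof of Theorem~\ref{thm:negative} uses the genericity of $G$. This suggests two questions.

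\begin{question}
Does every $\omega$-model of $\aca+\drt^{k+1}_2$ contain a member of $(k+1)^\omega$ which is captured by no hyperarithmetic set?
\end{question}

\begin{question}
Suppose that an $\omega$-model of $\sdc$ contains, for each of its sets $E$, a member of $(k+1)^\omega$ captured by no set in $\hyp(E)$. Must it satisfy $\drt^{k+1}$?
\end{question}

\end{document}
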